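# Dimensions of quantized tilting modules by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrik proved that, at a root of unity of large prime order $p$, the tensor ideal attached to a two-sided cell $\mathbf c$ contains an indecomposable tilting module with regular highest weight and dimension not divisible by $p^{a(\mathbf c)+1}$. We give a short proof by taking finite differences of Weyl's dimension polynomial. In a separate complement we show that $p>4h-6$ suffices, that the module belongs to the cell itself, and that the exponent $a(\mathbf c)$ is exact.

## 1. Introduction

Let $R$ be a root system with Coxeter number $h$, and let $p>h$ be a prime. Consider the simply connected quantum group with divided powers at a primitive $p$-th root of unity. Let $T(\lambda)$ be its indecomposable tilting module of highest weight $\lambda$.

Write $\lambda\le_T\mu$ if $T(\lambda)$ is a summand of $T(\mu)\otimes T$ for some tilting module $T$. The equivalence classes of this preorder are the *weight cells*. By [O1] they correspond to the two-sided cells of the affine Weyl group. Let $a$ be Lusztig's $a$-function.

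**Theorem A** (Ostrik, Main Theorem of [O3]). *Let $\mathbf c$ be a two-sided cell and $A$ the corresponding weight cell. If $p$ is sufficiently large, there are a weight cell $B\le_T A$ and a regular weight $\lambda\in B$ such that $\dim T(\lambda)$ is not divisible by $p^{a(\mathbf c)+1}$.*

**Previous work.** The theorem was motivated by a conjecture of Humphreys [H]. Divisibility by $p^{a(\mathbf c)}$ follows from [O2, Theorem 4.1] and Bezrukavnikov's determination of support varieties [B]. As remarked in [O3], Bezrukavnikov's result also forces $B=A$. In type $A$, Heidersdorf and Wenzl [HW] relate the $a$-function to the order of vanishing of quantum dimensions.

The only proof of Theorem A in all types that I know is the original one. It builds a particular tilting module, expands its dimension in two vector variables about a vertex of the fundamental alcove, and shows that a leading term survives. This takes six lemmas. They involve truncated induction of special representations, the diagonal class in the cohomology of a product of two flag varieties, the zero sets of certain Weyl-group-stable ideals, and positivity in the Hecke algebra. A minimal choice of alcove then rules out cancellation.

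**What is new.** We use an integer combination of dimensions in place of the dimension of one module. If the combination is not divisible by $p^{a(\mathbf c)+1}$, then neither is one of its terms. Allowing negative coefficients lets us take finite differences with step $p$. A $k$-fold difference is $p^k$ times a $k$-fold derivative, modulo $p^{k+1}$, so it only remains to find a derivative that is nonzero.

The proof, given in §3, consists of this congruence and one elementary lemma. It uses none of the lemmas of [O3] and none of the steps listed above. The background facts it needs, stated in §2, are a proper subset of those quoted in [O3].

Section 4, which is not needed for Theorem A, proves the following refinement.

**Theorem B.** *Let $R$ be irreducible and $p>4h-6$. Then $A$ itself contains a regular weight $\lambda$ such that the exact power of $p$ dividing $\dim T(\lambda)$ is $p^{a(\mathbf c)}$.*

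No bound on $p$ is given in [O3]. Our proof of Theorem B uses neither support varieties nor [B].

## 2. Notation and standard facts

As in [O3], we may assume that $R$ is irreducible: over the components of $R$, cells are products, dimensions multiply, and $a$ is additive.

Let $X$ be the weight lattice, $Q$ the root lattice, $V=X\otimes\mathbb Q$, and $W_f$ the Weyl group. The affine Weyl group $W=W_f\ltimes Q$ acts on $V$, with $\beta\in Q$ acting by
$$t_\beta\,\nu=\nu+p\beta .$$
Let $y\mapsto\bar y$ be the projection $W\to W_f$. The Coxeter group $W$ and this projection do not depend on $p$.

Let $W^f$ be the set of minimal representatives of $W_f\backslash W$, and put
$$X_0=\{\nu\in X:\ 0<\langle\nu,\alpha^\vee\rangle<p\ \text{ for all }\alpha>0\}.$$
The regular dominant weights are the weights $x\nu-\rho$ with $x\in W^f$ and $\nu\in X_0$.

Let $P_{y,x}$ be the Kazhdan–Lusztig polynomials. The elements
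$$C_x=\sum_{y}P_{y,x}(1)\,y\qquad(x\in W)$$
form a basis of $\mathbb ZW$. By the definition of cells,
$$I_{\mathbf c}=\bigoplus_{x\le_{LR}\mathbf c}\mathbb Z\,C_x$$
is a two-sided ideal. We use four standard facts.

**(F1)** The correspondence between weight cells and two-sided cells is an isomorphism of posets. It sends the cell of $x\nu-\rho$ to the cell of $x$, for $x\in W^f$ and $\nu\in X_0$ [O1].

**(F2)** For $x\in W^f$ and $\nu\in X_0$, the Weyl factors of $T(x\nu-\rho)$ have highest weights $y\nu-\rho$ with $y\in W^f$, and multiplicities $\sum_{u\in W_f}(-1)^{\ell(u)}P_{uy,x}(1)$. This is Soergel's character formula [S1, S2], written using [S1, Proposition 3.4].

**(F3)** Every two-sided cell of $W$ meets a finite standard parabolic subgroup $W_J$ [L2, IV, Theorem 4.8(d)]. The $a$-function of $W_J$ is the restriction of that of $W$ [L2, II, 1.9(d)].

**(F4)** Let $W_J$ be a finite Weyl group with reflection representation $V_J$. Every two-sided cell of $W_J$ contains an element $w$ such that $\sum_y(-1)^{\ell(y)}P_{y,w}(1)\,y$ is nonzero on $S^{a(w)}(V_J)$. Indeed, the special representation of the cell occurs in this degree [L1, Chapters 4–5], [L2, I, §6].

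**Operators on polynomials.** Let $\mathbb ZW$ act on the right on polynomial functions on $V$, by $(G|y)(\nu)=G(y\nu)$. Let $S=\bigoplus_k S^k$ be the symmetric algebra of $V$. Each $f\in S$ defines a differential operator $\partial_f$ with constant coefficients.

Weyl's polynomial
$$\Delta(\nu)=\prod_{\alpha>0}\frac{\langle\nu,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}$$
satisfies $\Delta|u=(-1)^{\ell(u)}\Delta$ for $u\in W_f$. Define a linear anti-homomorphism $*:\mathbb QW\to\mathbb QW_f$ by
$$y^*=(-1)^{\ell(y)}\,\bar y^{-1}.$$
Since $\det\bar y=(-1)^{\ell(y)}$, the chain rule gives
$$(\partial_f\Delta)|\bar y=\partial_{y^*f}\,\Delta\qquad(y\in W,\ f\in S).\tag{1}$$

## 3. Proof of Theorem A

### 3.1. Dimensions

For $\nu\in X_0$ we have
$$(\Delta|C_x)(\nu)=\begin{cases}\dim T(x\nu-\rho)&\text{if }x\in W^f,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
The first case is (F2) combined with Weyl's dimension formula. In the second case, $sx<x$ for some simple reflection $s\in W_f$. Then $sC_x=C_x$ and $\Delta|s=-\Delta$, so $\Delta|C_x=0$.

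### 3.2. Finite differences

Let $\mathcal P$ be the ring of polynomials in the coroots with coefficients in $\mathbb Z_{(p)}$. It contains $\Delta$, because $p>h$. The operator
$$G\longmapsto \frac{G|(t_\beta-1)}{p}=\frac{G(\nu+p\beta)-G(\nu)}{p}$$
preserves $\mathcal P$ and reduces modulo $p$ to $\partial_\beta$. Also $G|y\equiv G|\bar y$ modulo $p$ for all $y\in W$. By (1), for any roots $\beta_1,\dots,\beta_k$ and any $\eta\in\mathbb ZW$,
$$p^{-k}\,\Delta\big|(t_{\beta_1}-1)\cdots(t_{\beta_k}-1)\,\eta\ \equiv\ \partial_{\eta^*(\beta_1\cdots\beta_k)}\,\Delta \pmod{p\mathcal P}.\tag{3}$$

### 3.3. A nonzero derivative

**Lemma.** *Suppose $\gamma\in\mathbb QW_f$ does not annihilate $S$, and let $k$ be least with $\gamma S^k\neq0$. Then $\partial_{\gamma(\beta_1\cdots\beta_k)}\Delta\ne0$ for some roots $\beta_1,\dots,\beta_k$.*

*Proof.* The set $K=\{g\in S:\partial_g\Delta=0\}$ is a proper graded ideal, and it is $W_f$-stable by (1). It is generated by homogeneous invariants of positive degree. This is a classical result of Steinberg [St], and we include a proof using Chevalley's device of dividing by a root.

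Let $g\in K$ and let $s=s_\alpha$ be a simple reflection. Write $g-sg=\alpha g'$, so that $sg'=g'$, and put $G=\partial_{g'}\Delta$. By (1), $G|s=-G$. But $\partial_\alpha G=0$, so $G$ is constant along $\alpha$ and $G|s=G$. Hence $G=0$, that is, $g'\in K$. Thus $W_f$ acts trivially on $K/VK$, and each element of $K$ is congruent modulo $VK$ to its $W_f$-average. The claim follows by induction on degree.

Now $\gamma$ commutes with multiplication by invariants and kills $S^j$ for $j<k$. So it kills $K\cap S^k$. Let $H$ be a $W_f$-stable complement of $K\cap S^k$ in $S^k$. Then $0\ne\gamma S^k=\gamma H\subset H$, so $\gamma S^k\not\subset K$. Since products of $k$ roots span $S^k$, the lemma follows. ∎

### 3.4. Conclusion

Put $a=a(\mathbf c)$. By (F3), $\mathbf c$ contains a two-sided cell of some finite $W_J$, with the same $a$-value. Choose $w$ in that cell as in (F4). Under $y\mapsto\bar y$, the representation $V_J$ is a subrepresentation of $V$, so the operator in (F4) is nonzero on $S^a$. Its adjoint for a $W_f$-invariant inner product is $C_w^*$. Hence
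$$C_w^*\,S^a\ne0.\tag{4}$$

The Lemma now gives $k\le a$ and roots $\beta_1,\dots,\beta_k$ such that the polynomial
$$F=\partial_{C_w^*(\beta_1\cdots\beta_k)}\,\Delta$$
is nonzero. Strictly dominant weights are Zariski dense, so we can choose one, $\nu$, with $F(\nu)\ne0$. None of these choices depends on $p$.

Let $p$ be so large that $\nu\in X_0$ and the rational number $F(\nu)$ is a $p$-adic unit. The element
$$\sigma=(t_{\beta_1}-1)\cdots(t_{\beta_k}-1)\,C_w$$
lies in $I_{\mathbf c}$. By (2), $(\Delta|\sigma)(\nu)$ is an integer combination of the numbers $\dim T(x\nu-\rho)$ with $x\in W^f$ and $x\le_{LR}\mathbf c$. By (3),
$$(\Delta|\sigma)(\nu)\equiv p^kF(\nu)\not\equiv0\pmod{p^{k+1}}.$$
So one of these dimensions is not divisible by $p^{k+1}$, and hence not by $p^{a+1}$. The corresponding weight $x\nu-\rho$ is regular, and by (F1) it lies in a weight cell $B\le_TA$. This proves Theorem A. ∎

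## 4. Complement: proof of Theorem B

### 4.1. The bound on $p$

Assume $p>4h-6$. Then $p>h$, so $p$ divides neither $|W_f|$ nor $[X:Q]$. We repeat §3 with $V$ replaced by $X/pX$, using coordinates $\nu=\sum\nu_i\alpha_i$ in the basis of simple roots.

*The degree of $\Delta$ in each coordinate is at most $2h-3$.* The endomorphism $v\mapsto\sum_{\beta>0}\langle v,\beta^\vee\rangle\beta$ of $X\otimes\mathbb Q$ commutes with $W_f$ and has trace $|R|=h\cdot\operatorname{rank}R$. It is therefore multiplication by $h$, and so
$$\sum_{\beta>0}\langle\alpha_i,\beta^\vee\rangle\langle\beta,\alpha_i^\vee\rangle=2h .$$
The root $\beta=\alpha_i$ contributes $4$. Every other positive root not orthogonal to $\alpha_i$ contributes at least $1$. Hence at most $2h-3$ factors of $\Delta$ involve $\nu_i$.

*The Lemma holds over $\mathbb F_p$.* Its proof needs three things:

- $\Delta\ne0$, which holds because $\Delta(\rho)=1$.
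- The numbers $2$ and $|W_f|$ are invertible.
- A derivative $G$ of $\Delta$ with $\partial_{\alpha_i}G=0$ does not involve $\nu_i$. This holds because the degree of $G$ in $\nu_i$ is less than $p$.

*There is $\eta\in I_{\mathbf c}$ with $\eta^*$ nonzero on $S^a(X/pX)$.* Take $w\in W_J$ as in §3.4. Let $e$ be the central idempotent of $\mathbb QW_J$ that generates the same two-sided ideal as $C_w$, and put $\eta=|W_J|\,e$. By the character formula for central idempotents, $\eta$ has integer coefficients. Thus
$$\eta\in\mathbb QI_{\mathbf c}\cap\mathbb ZW=I_{\mathbf c}.$$
Since $W_J$ embeds in $W_f$, its order is prime to $p$. So $e^*$ is an idempotent endomorphism of the lattice $S^a(X\otimes\mathbb Z_{(p)})$. It is nonzero by (4), because $C_w=eC_w$. Its image is a nonzero direct summand, so $e^*$ and $\eta^*$ remain nonzero modulo $p$.

Apply the Lemma over $\mathbb F_p$ to $\gamma=\eta^*$. We get $k\le a$ and roots $\beta_1,\dots,\beta_k$ such that $F=\partial_{\eta^*(\beta_1\cdots\beta_k)}\Delta$ is nonzero modulo $p$. The product $F\Delta$ is then nonzero modulo $p$ and has degree at most $4h-6<p$ in each coordinate. Hence $F(\nu)\Delta(\nu)\not\equiv0\pmod p$ for some $\nu\in X$.

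Since $\Delta(\nu)\not\equiv0$, the point $\nu$ lies on no wall. So $\nu=z\nu_0$ with $z\in W$ and $\nu_0\in X_0$. Put
$$\sigma=(t_{\beta_1}-1)\cdots(t_{\beta_k}-1)\,\eta\,z\ \in I_{\mathbf c}.$$
By (3), $(\Delta|\sigma)(\nu_0)$ has $p$-adic valuation $k$. By (2), there is $x\in W^f$ with $x\le_{LR}\mathbf c$ and
$$v_p\big(\dim T(x\nu_0-\rho)\big)\le a(\mathbf c).\tag{5}$$

### 4.2. Divisibility

The next statement is known from [O2] and [B]. We give a direct proof.

**Proposition.** *If $p>h$, $x\in W^f$ and $\nu\in X_0$, then $p^{a(x)}$ divides $\dim T(x\nu-\rho)$.*

We use Lusztig's properties P1, P4 and P11 [L3, Chapters 14–15]:

**(P)** We have $\ell(z)-2\deg P_{1,z}\ge a(z)$. If $z\le_{LR}x$, then $a(z)\ge a(x)$, with equality only if $z\sim_{LR}x$.

We also use Soergel bimodules. Let $\mathfrak h$ be the real representation of $W$ used in [EW1]. Its simple roots $\alpha_s\in\mathfrak h^*$ are linearly independent and satisfy $s\alpha_t=\alpha_t+2\cos(\pi/m_{st})\alpha_s$. Let $\mathcal O=S(\mathfrak h^*)$, graded with $\mathfrak h^*$ in degree $2$. The category of Soergel bimodules over $\mathcal O$ has the following properties.

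**(S1)** With grading shifts ignored, its split Grothendieck ring is $\mathbb ZW$. The self-dual indecomposable bimodule $\mathsf B_z$ has class $C_z$ [S3, EW1].

**(S2)** Nonzero homogeneous maps $\mathcal O\to\mathsf B_z$ and $\mathsf B_z\to\mathcal O$ have degree at least $\ell(z)-2\deg P_{1,z}$. This is Soergel's Hom formula [S3], combined with [EW1].

**(S3)** The category is pivotal. In its graphical calculus, a circle labelled $\mathsf B_s$ surrounding $f\in\mathcal O$ equals $f-sf$. This follows from the polynomial forcing, needle and barbell relations of [EW2].

Traces of polynomials of this kind are also used in [ERT], to compute dimensions in asymptotic Hecke categories.

*Proof of the Proposition.* For a Soergel bimodule $M$ and $f\in\mathcal O$, let $\tau_M(f)\in\mathcal O$ be the circle labelled $M$ surrounding $f$, that is, the composite
$$\mathcal O\longrightarrow M\otimes M^\vee\xrightarrow{\ 1\otimes f\otimes1\ }M\otimes M^\vee\longrightarrow\mathcal O .$$
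As for any pivotal trace, $\tau_M$ depends only on the isomorphism class of $M$ up to shift, and
$$\tau_{M\oplus M'}=\tau_M+\tau_{M'},\qquad \tau_{M\otimes M'}=\tau_M\circ\tau_{M'}.$$
By (S1) and (S3), $\tau$ is therefore a ring homomorphism $\mathbb ZW\to\operatorname{End}_{\mathbb R}(\mathcal O)$ sending $1+s$ to $1-s$. Hence
$$\tau_{\mathsf B_x}=\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,y .$$

The bimodule $\mathsf B_x\otimes\mathsf B_x^\vee$ is a sum of shifts of bimodules $\mathsf B_z$ with $z\le_{LR}x$. By (S2) and (P), a nonzero homogeneous map $\mathcal O\to\mathcal O$ factoring through it has degree at least $2a(x)$. Since $\tau_{\mathsf B_x}$ preserves degrees, it kills $S^j(\mathfrak h^*)$ for $j<a(x)$.

Send $\alpha_s$ to the signed distance from the corresponding wall of the fundamental alcove, taken positive on the alcove. This identifies the span of the $\alpha_s$, as a $W$-module, with the affine-linear functions on $X\otimes\mathbb R$. The polynomial functions of degree at most $j$ form a quotient of the $j$-th symmetric power of this span. Consequently
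$$\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,G(y^{-1}0)=0\qquad\text{whenever }\deg G<a(x).\tag{6}$$

Finally, $y\nu=\bar y(\nu-y^{-1}0)$, so (2) reads
$$\dim T(x\nu-\rho)=\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,\Delta(\nu-y^{-1}0).$$
Expand $\mu\mapsto\Delta(\nu-\mu)$ into homogeneous parts, all of which lie in $\mathcal P$. The parts of degree less than $a(x)$ contribute zero, by (6). The others contribute multiples of $p^{a(x)}$, because $y^{-1}0\in pQ$. ∎

### 4.3. End of the proof

For the element $x$ in (5), property (P) and the Proposition give
$$a(\mathbf c)\le a(x)\le v_p\big(\dim T(x\nu_0-\rho)\big)\le a(\mathbf c).$$
Equality holds throughout, so $x\in\mathbf c$ by (P). By (F1), the regular weight $\lambda=x\nu_0-\rho$ lies in $A$. This proves Theorem B. ∎
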